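\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\RP{{\mathbb{RP}}}
\def\TTT{{\mathrm T}}
\def\Vol{{\mathrm{Vol}}}
\def\trace{{\mathrm{tr}}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{Codazzi Tensors with at Most Two Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Riemannian manifolds of dimension $n\geq3$ carrying a Codazzi tensor with at most two distinct eigenvalues, which may coincide at some points. This corrects and extends a theorem of Catino, Mantegazza and Mazzieri, whose warped product conclusion fails in general. We then obtain a global structure theorem on closed manifolds. If the umbilic points are required to be isolated or of finite order, the closed manifolds that occur are exactly $\SS^n$, $\RP^n$ and those admitting a metric with a nontrivial parallel distribution. This is false if the umbilic set is only required to have measure zero.
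\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold, with $n\geq3$. A symmetric two--tensor $\TTT$ is called a Codazzi tensor when
$$
(\nabla_X\TTT)(Y,\cdot)=(\nabla_Y\TTT)(X,\cdot)
$$
for all vectors $X,Y$. All objects are of class $C^\infty$. We study the case in which $\TTT$ has at most two distinct eigenvalues at each point, and we call {\em umbilic} the points where it has only one.

In the absence of umbilic points, the following local results are known.
\begin{itemize}
\item If the trace of $\TTT$ is constant, $g$ is a product or a warped product over an interval (Derdzi\'nski~\cite{derd}, see also~\cite[16.12]{besse}). Merton~\cite{merton} weakened the trace condition and showed that it cannot be dropped.
\item In general $g$ is a twisted product. This was observed by Tojeiro~\cite{toj}, who also determined $g$ and $\TTT$ when each eigenvalue is constant along its own eigendistribution. For a simple eigenvalue, first order conditions equivalent to the Codazzi equation were given, in Lorentzian signature, by Mantica and Molinari~\cite{mm}.
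\end{itemize}
Catino, Mantegazza and Mazzieri~\cite[Theorem~2.1]{cmm} considered two everywhere distinct eigenvalues $\rho$ and $\sigma$, of multiplicities $1$ and $n-1$. Their theorem states that $g$ is locally a warped product on the closure of $\{d\sigma\neq0\}$, and that the rest of $M$ is foliated by totally geodesic hypersurfaces. The first assertion is not correct. In Section~\ref{examples} we check that an analytic metric on the torus, taken from Tojeiro's family, satisfies the hypotheses, although no open subset of it is a warped product or is foliated by totally geodesic hypersurfaces.

Our aim is to give the correct structure theorem, with no assumption on the multiplicities or on the umbilic set. This is Theorem~\ref{main}. Its normal forms away from the umbilic points are essentially contained in~\cite{toj,mm}. The new part concerns the umbilic points. They cannot occur if both multiplicities are larger than one somewhere. Otherwise they cannot be reached along the leaves of the multiple eigenvalue, and each boundary point of the umbilic set lies on a hypersurface of umbilic points or is a limit of small spheres. We also obtain normal forms around the umbilic points which are isolated or of finite order.

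In the last section we pass to closed manifolds. Theorem~\ref{closed} describes globally every component of the nonumbilic set, again with no extra hypothesis. Theorem~\ref{topology} gives the diffeomorphism classification stated in the abstract, which applies in particular to analytic data.

The closest global results that we know concern the second fundamental form of compact conformally flat hypersurfaces: see do Carmo, Dajczer and Mercuri~\cite{cdm}, Pinkall~\cite{pinkall} and the recent preprint~\cite{r4}. There the leaves are round spheres of the ambient space. Here there is no ambient space, and the leaves can be arbitrary manifolds.

\section{Codazzi Tensors with at Most Two Distinct Eigenvalues}

We denote by $Z$ the closed set of umbilic points and we put $\Omega=M\setminus Z$. If $\Omega=\emptyset$, then $\TTT$ is a constant multiple of $g$. A point of $Z$ has {\em finite order} if the trace--free part $\TTT^\circ$ of $\TTT$ does not vanish there to infinite order. On $\Omega$ we call $\rho,\sigma$ the eigenvalues and $V_\rho,V_\sigma$ the eigendistributions, with $\dim V_\rho\leq\dim V_\sigma$, and we set $\mu=\rho-\sigma$.

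A hypersurface with unit normal $\nu$ is {\em spherical} if $\nabla_X\nu=\kappa X$ for all tangent vectors $X$, with $\kappa$ constant (possibly zero).

Let $I$ be an open interval and $(F,h)$ a connected Riemannian manifold of dimension $n-1$. A {\em tube} with fiber $F$ is the manifold $I\times F$ endowed with
\begin{equation}\label{tube}
g=N^2dt^2+e^{2u}h\,,\qquad \TTT=\sigma g+cN\,dt^2\,,
\end{equation}
where $N>0$ and $u$ are functions on $I\times F$, while $\sigma,\kappa,c$ are functions on $I$, and
\begin{equation}\label{tube2}
\partial_tu=\kappa N\,,\qquad\sigma'=c\kappa\,.
\end{equation}
The data $h,N,\kappa,c$ can be chosen freely. The eigenvalues of $\TTT$ are $\sigma$ and $\sigma+c/N$, and the slices $\{t\}\times F$ are spherical and conformal to each other. Finally, $p\in Z$ is a {\em pole} if some punctured neighborhood of $p$ is contained in $\Omega$ and is a tube, with the round sphere as fiber, whose slices converge to $p$ at one end of $I$.

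\begin{teo}\label{main}
Let $\TTT$ be a Codazzi tensor on a connected Riemannian manifold $(M^n,g)$, $n\geq3$, with at most two distinct eigenvalues at each point and with $\Omega\neq\emptyset$.
\begin{enumerate}
\item If at some point there are two eigenvalues, both multiple, then $Z=\emptyset$. The metric $\mu^2g$ is locally a Riemannian product with factors tangent to $V_\rho$ and $V_\sigma$, and each eigenvalue is constant along its own factor.
\end{enumerate}
Otherwise the multiplicities are $1$ and $n-1$ on the whole of $\Omega$, and the following statements hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item Every point of $\Omega$ has a neighborhood which is a tube with $c=\pm1$. The leaves of $V_\sigma$ are spherical, and they are complete if $M$ is complete.
\item Let $p\in\partial\Omega$. Either $p$ lies on a spherical hypersurface contained in $\partial\Omega$, or $p$ is a limit of leaves diffeomorphic to $\SS^{n-1}$ and all the sectional curvatures at $p$ are equal.
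\item An isolated point of $Z$ is a pole. If $Z$ contains no hypersurface, all its points are poles.
\item A point of $Z$ of finite order either is a pole, or has a neighborhood which is a tube where $c$ vanishes only on the slice through the point.
\end{enumerate}
Conversely, $\TTT$ is a Codazzi tensor for all the data described in {\rm(1)} and on every tube.
\end{teo}

We first recall the basic identities of~\cite{derd}. On each component of $\Omega$ the multiplicities are constant and the eigenvalues and eigendistributions are smooth. Let $X,X'$ be sections of $V_\rho$ and $Y,Y'$ sections of $V_\sigma$. Evaluating $\nabla\TTT$ on eigenvectors, one sees that the Codazzi equation on $\Omega$ is equivalent to
\begin{equation}\label{cod}
\mu\langle\nabla_XX',Y\rangle=Y(\rho)\langle X,X'\rangle\,,\qquad
\mu\langle\nabla_YY',X\rangle=-X(\sigma)\langle Y,Y'\rangle\,,
\end{equation}
together with the constancy of each multiple eigenvalue along its eigendistribution.

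\begin{lemma}\label{system}
Let $\TTT=\sigma g+\mu\,\nu^\flat\otimes\nu^\flat$, where $\sigma,\mu$ are smooth functions and $\nu$ is a smooth unit vector field. Then $(g,\TTT)$ is locally a tube with $\nu=\partial_t/N$ if and only if there is a smooth function $\kappa$ such that, for all $Y\perp\nu$,
\begin{equation}\label{sys}
\nabla_Y\nu=\kappa Y\,,\qquad Y(\kappa)=0\,,\qquad d(\mu\nu^\flat)=0\,,\qquad d\sigma=\kappa\mu\,\nu^\flat\,.
\end{equation}
These equations imply that $\TTT$ is Codazzi. The converse holds where $\mu\neq0$.
\end{lemma}

\begin{proof}
On a tube we have $\mu\nu^\flat=c\,dt$, so~\eqref{sys} follows from~\eqref{tube2}. Suppose now that~\eqref{sys} holds. The first equation shows that $\nu^\perp$ is integrable. Take any local first integral $t$ with $\nu(t)>0$, put $N=1/\nu(t)$, and use the flow of $N\nu$ to define product coordinates. Then $g=N^2dt^2+g_t$ with $\partial_tg_t=2\kappa Ng_t$, hence $g_t=e^{2u}h$ with $\partial_tu=\kappa N$. Since $\mu\nu^\flat=\mu N\,dt$ is closed, $c=\mu N$ depends only on $t$. The last equation gives $\sigma'=c\kappa$.

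Where $\mu\neq0$, the Codazzi equation says, by~\eqref{cod}, that
$$
Y(\sigma)=0\,,\qquad\nabla_Y\nu=\frac{\nu(\sigma)}{\mu}\,Y\,,\qquad Y(\mu)=\mu\langle\nabla_\nu\nu,Y\rangle\,.
$$
These are the fourth, first and third equations of~\eqref{sys}, with $\kappa=\nu(\sigma)/\mu$. The second follows by differentiating the fourth. In the interior of $\{\mu=0\}$, equations~\eqref{sys} make $\TTT$ a locally constant multiple of $g$. Thus they imply the Codazzi equation on a dense set, hence everywhere.
\end{proof}

\begin{lemma}\label{compactleaves}
Let $(U,g,\TTT)$ be connected and foliated by compact hypersurfaces. Assume that each point has a neighborhood which is a tube whose slices lie in the leaves. Then $U=(I\times F)/\Gamma$, where $I\times F$ is a tube with closed fiber. The group $\Gamma$ acts freely, by maps
$$
(t,x)\mapsto(\pm t+b,f(x))
$$
with $f$ conformal, and it acts faithfully on $I$. If $U$ is compact, then $I=\RR$ and $\Gamma$ is $\ZZ$ or the infinite dihedral group $D_\infty$. If $U$ is not compact, $\Gamma$ is trivial or $\ZZ_2$, and it is trivial if the foliation is transversely orientable.
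\end{lemma}

\begin{proof}
Suppose first that the foliation is transversely oriented. The holonomy of each leaf is trivial, because a nontrivial increasing germ has infinite orbits, which would produce noncompact leaves. By Reeb stability, the leaves are the fibers of a bundle $U\to B$, where $B$ is an interval or a circle. Since the fibers are compact, the orthogonal trajectories trivialize the pull--back of this bundle to the universal cover $I$ of $B$. This pull--back is a tube, by the proof of Lemma~\ref{system}.

In the remaining case, we apply this argument to the transverse orientation cover. Its deck involution reverses the orientation of $B$, and we take as $t$ the arclength of an invariant metric on $B$. In both cases the deck transformations preserve the slices and their orthogonal trajectories, so they have the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
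We denote by $K$ the sectional curvature of $g$.

\step{Step 1. Two multiple eigenvalues.} Let $\Omega_0$ be a component of $\Omega$ where both eigenvalues are multiple, and put $w=\log|\mu|$. As $X(\rho)=Y(\sigma)=0$, equations~\eqref{cod} become
$$
\langle\nabla_XX',Y\rangle=Y(w)\langle X,X'\rangle\,,\qquad\langle\nabla_YY',X\rangle=X(w)\langle Y,Y'\rangle\,.
$$
They say exactly that $V_\rho$ and $V_\sigma$ are totally geodesic, hence parallel, for the metric $e^{2w}g$. This gives the local statement in (1) and its converse, as in~\cite{toj}.

The mixed sectional curvatures of $e^{2w}g$ vanish. So, if $X\in V_\rho$ and $Y\in V_\sigma$ are unit vectors orthogonal to $\nabla w$, the conformal change formula yields
\begin{equation}\label{mixed}
|\nabla w|^2=K(X,Y)-\nabla^2w(X,X)-\nabla^2w(Y,Y)\,.
\end{equation}
Such vectors exist at every point, since both multiplicities are at least two.

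Suppose that $\Omega_0\neq M$. Then there is a geodesic ball $B_R(q)\subset\Omega_0$, with compact closure and $R$ less than the injectivity radius at $q$, whose boundary contains a point $p\in Z$. Clearly $w\to-\infty$ at $p$. Let $r$ be the distance from $q$, and let $C$ bound $|K|$ and $|\nabla^2r|$ on $\{R/2\leq r\leq R\}$. Fix $\Lambda>0$ with $\Lambda^2>C+2C\Lambda$. For $\varepsilon>0$ and $R/2<R'<R$, set
$$
\psi(r)=\Lambda r+\frac{\varepsilon}{R'-r}\,.
$$
The function $w+\psi(r)$ attains its minimum on $\{R/2\leq r<R'\}$. At an interior minimum we would have $\nabla w=-\psi'\nabla r$, and $\nabla^2w\geq-\psi'\nabla^2r$ on the orthogonal complement of $\nabla r$. Then~\eqref{mixed} would give $(\psi')^2\leq C+2C\psi'$, which is impossible because $\psi'\geq\Lambda$. So the minimum is attained on $\{r=R/2\}$. Letting $\varepsilon\to0$ and then $R'\to R$, we find that $w$ is bounded below on $\{R/2\leq r<R\}$, a contradiction. This proves (1).

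\step{Step 2. The leaves do not reach $Z$.} From now on the multiplicities are $1$ and $n-1$, and $\nu$ is a local unit section of $V_\rho$. By Lemma~\ref{system} the form $|\mu|\nu^\flat$ is closed. Taking a primitive as the coordinate $t$, we get a tube with $c=\pm1$ and $N=1/|\mu|$. The same lemma shows that all tubes carry Codazzi tensors.

Given any $q\in M$, a unit vector $\nu_0\in T_qM$, a number $\kappa$ and a vector $v\perp\nu_0$, consider the system
\begin{equation}\label{ode}
\nabla_s\dot\gamma=-\kappa|v|^2\nu\,,\qquad\nabla_s\nu=\kappa\dot\gamma\,,\qquad(\gamma,\dot\gamma,\nu)(0)=(q,v,\nu_0)\,.
\end{equation}
It preserves the relations $|\dot\gamma|=|v|$, $|\nu|=1$ and $\dot\gamma\perp\nu$, so the solution exists as long as $\gamma$ stays in a compact subset of $M$. We put $E_{q,\nu_0,\kappa}(v)=\gamma(1)$. This map is smooth in all its arguments, and it embeds a small ball of $\nu_0^\perp$ as a hypersurface through $q$.

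If $q\in\Omega$ and $\nu_0,\kappa$ are the data of the leaf $L$ through $q$, then the geodesics of $L$ solve~\eqref{ode}. {\em We claim that these solutions never leave $L$}, so that $E_{q,\nu_0,\kappa}$ is the exponential map of $L$. The argument is modeled on the completeness of curvature leaves of submanifolds~\cite{reck}. Let $|v|=1$, and suppose that $\gamma$ is defined on $[0,\ell]$ with $\gamma([0,\ell))\subset L$. In a tube, the variation formula for the shape operator of the slices reads
$$
\kappa'(t)\,\mathrm{Id}=-\nabla_L^2N-N\big(\kappa^2\,\mathrm{Id}+\mathrm{Rm}(\cdot,\nu)\nu\big)\,,
$$
where $\nabla^2_L$ is the Hessian of the slice. Hence $y=1/|\mu(\gamma)|$ satisfies
$$
\ddot y+\big(\kappa^2+K(\dot\gamma,\nu)\big)y=-\kappa'(t)\,.
$$
The quantity $\kappa'(t)=\nu(\kappa)/|\mu|$ does not depend on the sign of $\nu$ and is constant on $L$. So this is a linear equation with bounded coefficients on $[0,\ell)$, and $y$ is bounded. Therefore $\gamma(\ell)\in\Omega$, and the geodesic continues in $L$. The claim and (2) follow.

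\step{Step 3. Limits of leaves with bounded $\kappa$.} Let $q_j\in\Omega$ converge to $p\in Z$, with normals $\nu_j\to\nu_0$ and with $\kappa(q_j)\to\kappa_0\in\RR$. The exponential maps of the leaves converge smoothly, near the origin, to $E=E_{p,\nu_0,\kappa_0}$. Thus $E$ maps a small ball onto a spherical hypersurface $\Sigma\subset\overline\Omega$ through $p$.

Suppose that a point $E(v)$ of $\Sigma$ belongs to $\Omega$. By continuity, $\nu(1)$ and $\kappa_0$ are the data of the leaf through $E(v)$. The reversed curve then solves~\eqref{ode} with the data of that leaf and reaches $p$, against Step~2. Hence $\Sigma\subset\partial\Omega$.

\step{Step 4. Limits of leaves with unbounded $\kappa$.} Let now $q_j\to p$ with $\kappa_j=\kappa(q_j)\to+\infty$, and let $L_j$ be the leaf through $q_j$. In normal coordinates at $q_j$, the metrics $\kappa_j^2g$ converge smoothly on compact sets to the Euclidean metric. We work with these metrics, for which $L_j$ has $\kappa=1$.

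By Step~2, for large $j$ the exponential map $E_j$ of $L_j$ at $q_j$ is defined on $\{|v|\leq5\}$. By the Gauss equation, the sectional curvatures of $L_j$ on its image tend uniformly to $1$. So no geodesic of $L_j$ of length $4$ from $q_j$ is minimizing, by the Bonnet--Myers argument. It follows that $L_j=E_j(\{|v|\leq4\})$ is compact.

By~\eqref{ode}, the maps $E_j$ and the normals along them converge to those of a Euclidean unit sphere $S$. The radial projection $L_j\to S$ is then a local diffeomorphism, hence a diffeomorphism, as $n\geq3$. Applying~\eqref{ode} from an arbitrary point of $L_j$, we see that {\em $L_j$ is a radial graph converging smoothly to $S$}.

We return to the metric $g$. The leaves $L_j$ converge to $p$, and every unit vector at $p$ is a limit of their normals. Since they are spherical, the Codazzi--Mainardi equation gives, in the limit, $\langle\mathrm{Rm}(Y,X)X,\nu\rangle=0$ for all orthonormal $X,Y,\nu\in T_pM$. Thus each Jacobi operator $\mathrm{Rm}(\cdot,X)X$ is scalar on $X^\perp$, and all the sectional curvatures at $p$ agree. Together with Step~3, this proves (3).

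\step{Step 5. Poles.} {\em We claim that $p\in Z$ is a pole if there is a continuous curve $\alpha:(0,1]\to\Omega$ with $\alpha(s)\to p$ and $|\kappa(\alpha(s))|\to\infty$, as $s\to0$.}

By Step~4, the leaves through $\alpha(s)$ are compact for small $s$. The union of the compact leaves with $\kappa\neq0$ is open. Indeed, we can choose $\nu$ with $\kappa>0$ around such a leaf, and the flow of $\nu/|\mu|$ preserves the foliation. Let $U$ be the component of this union which contains $\alpha(s)$ for small $s$. Since $\kappa$ is unbounded on $U$, Lemma~\ref{compactleaves} shows that $U$ is a tube $I\times F$. Moreover $t(\alpha(s))$ tends to an endpoint of $I$, say the left one $a$.

As $t\to a$, the slice $L_t$ contains a point $\alpha(s)$ with $s\to0$. By Step~4, it converges to $p$ and, after rescaling, to the round sphere. For $t_1\in I$, the boundary of $\{t<t_1\}$ in $M$ is then $L_{t_1}\cup\{p\}$. So this set contains a punctured ball around $p$.

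It remains to see that $F$, which is diffeomorphic to $\SS^{n-1}$, is conformally round. For $n=3$ this is the uniformization theorem. For $n\geq4$, consider $\int_F|W|^{(n-1)/2}$ if $n\geq5$, and $\int_F|C|$ if $n=4$, where $W$ and $C$ are the Weyl and Cotton tensors. This number is conformally invariant, so it is the same for all the slices, and it tends to zero as $t\to a$. Hence $F$ is locally conformally flat. Being closed and simply connected, it is conformally diffeomorphic to the round sphere, by Kuiper's theorem~\cite{kuiper}. The claim is proved.

If no hypersurface through $p\in Z$ is contained in $Z$, then $p\in\partial\Omega$ and $|\kappa|\to\infty$ at $p$, by Step~3. In particular, isolated points of $Z$ are poles. Suppose that $Z$ contains no hypersurface and that the closed set $Z'$ of its nonisolated points is not empty. Take a small geodesic ball disjoint from $Z'$, with a point $p\in Z'$ on its boundary. The ball contains at most countably many points of $Z$, so some geodesic segment from $p$ into the ball lies in $\Omega$, except for $p$. By the claim $p$ is a pole, hence isolated, a contradiction. This proves (4).

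\step{Step 6. Points of finite order.} Let $Q$ be the first nonzero homogeneous Taylor polynomial of $\TTT^\circ$ at $p\in Z$, and let $m$ be its degree. Choose a geodesic $\alpha$ with $\alpha(0)=p$ and $Q(\dot\alpha(0))\neq0$. Then $\TTT^\circ(\alpha(s))=s^mB(s)$, with $B$ smooth and $B(0)\neq0$. For small $s\neq0$, and so also for $s=0$, we have
$$
B(s)=b(s)\big(\nu(s)^\flat\otimes\nu(s)^\flat-g/n\big)\,,\qquad b(s)\neq0\,.
$$
Since $\nu(s)$ spans a simple eigenspace, $b$ and $\nu$ can be taken smooth through $s=0$. If $Y(s)\perp\nu(s)$ is a smooth unit field, then for $s\neq0$
$$
\kappa(\alpha(s))=\frac{\nu(\sigma)}{\mu}=\frac{(\nabla_\nu\TTT)(Y,Y)}{s^mb(s)}\,.
$$
The numerator is smooth. Hence either $|\kappa(\alpha(s))|\to\infty$, and $p$ is a pole by Step~5, or $\kappa(\alpha(s))$ extends to a smooth function $\kappa(s)$.

In the second case, we trivialize $\nu(s)^\perp$ and set $\Phi(s,v)=E_{\alpha(s),\nu(s),\kappa(s)}(v)$. By Step~3, $\Phi(0,\cdot)$ parametrizes a hypersurface $\Sigma\subset Z$. Then $Q$ vanishes on $T_p\Sigma$, so $\dot\alpha(0)$ is transverse to $\Sigma$ and $\Phi$ is a diffeomorphism near the origin. For $s\neq0$, the image of $\Phi(s,\cdot)$ lies in a leaf in $\Omega$, by Step~2. Thus $\nu$ and $\kappa$ extend smoothly across $\Sigma$, and so do $\mu=\frac{n}{n-1}\TTT^\circ(\nu,\nu)$ and $\sigma=(\trace\,\TTT-\mu)/n$. Equations~\eqref{sys} persist by continuity, and Lemma~\ref{system} gives (5).
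\end{proof}

\begin{rem}
Since $d\sigma=\kappa\mu\,\nu^\flat$, the leaves where $d\sigma=0$ are totally geodesic, as stated in~\cite{cmm}. On the other hand, a tube with $c=\pm1$ is a warped product over $I$ exactly when $N$ depends only on $t$, that is, when $\rho$ is constant along the leaves. This is Merton's condition~\cite{merton}, and it does not follow from $d\sigma\neq0$.

The mistake in~\cite{cmm} is in formula~(2.4) for the mean curvature, where $\partial\sigma/\partial x^0$ appears in place of $g_{00}^{-1/2}\partial\sigma/\partial x^0$. With this factor restored, the argument shows that $(\rho-\sigma)\sqrt{g_{00}}$, and not $\rho$, is constant along the leaves. For a separate treatment of the application to Ricci solitons given in~\cite{cmm}, see Shin~\cite{shin}.
\end{rem}

\section{Some Examples}\label{examples}

\subsection{A metric which is nowhere a warped product}
On the torus $(\RR/2\pi\ZZ)^n$, with coordinates $x_0,\dots,x_{n-1}$, let
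$$
\mu=n+1+\sum_{i=0}^{n-1}\cos x_i\,,\qquad g=\mu^{-2}\sum_{i=0}^{n-1}dx_i^2\,,\qquad\TTT=-\cos x_0\;g+\mu^{-1}dx_0^2\,.
$$
This pair belongs to the family found in~\cite{toj}. It satisfies~\eqref{tube} and~\eqref{tube2} with $t=x_0$, $N=e^u=1/\mu$, $c=1$, $\kappa=\sin x_0$ and $\sigma=-\cos x_0$. So $\TTT$ is a Codazzi tensor without umbilic points, and $d\sigma\neq0$ on a dense set.

The metric is locally conformally flat. Its Schouten tensor $P$ has eigenvectors $\partial_i$, with eigenvalues
$$
-\mu\cos x_i-\tfrac12\sum_j\sin^2x_j\,.
$$
The hypersurfaces $\{x_i=\text{const}\}$ are spherical, with $\kappa=\sin x_i$. We work in the dense open set where these eigenvalues are distinct and no $\sin x_i$ or $\cos x_i$ vanishes.

Suppose that $g$ is a warped product on some open subset, with base and fiber of positive dimension. Let $X$ and $V$ be unit vectors tangent to the base and to the fiber. Then $P(X,V)=0$, and $K(X,V)=P(X,X)+P(V,V)$ does not depend on $V$. So the tangent space of the fiber lies in an eigenspace of $P$, and it has dimension one. This gives a nonzero local Killing field. Such a field preserves the eigendirections of $P$, hence all the functions $\sin x_i$, so it must vanish, a contradiction.

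Finally, the normal of a totally geodesic hypersurface is an eigenvector of $P$, by the Codazzi--Mainardi equation. Since $\sin x_i\neq0$, there is no such hypersurface in our dense open set. This contradicts point~(1) of~\cite[Theorem~2.1]{cmm}, as well as the dichotomy for analytic metrics in~\cite[Remark~2.2]{cmm}.

\subsection{Umbilic points of infinite order}\label{packing}
Let $(M,g)$ be any closed manifold of constant curvature $K$. Then $\nabla^2f+Kfg$ is a Codazzi tensor for every function $f$. By Vitali's covering theorem, almost all of $M$ is covered by disjoint closed balls $\overline B_j$, with radii $r_j$ less than the injectivity radius. Let $d_j$ be the distance from the center of $B_j$. Put $f_j=\exp(-1/(r_j^2-d_j^2))$ in $B_j$ and $f_j=0$ elsewhere. If $\varepsilon_j>0$ tends to zero fast enough,
$$
\TTT=\sum_j\varepsilon_j\big(\nabla^2f_j+Kf_jg\big)
$$
is a smooth Codazzi tensor. It is rotationally symmetric in each ball and zero outside the balls, so it has at most two eigenvalues.

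In $B_j$ the tensor is analytic and not everywhere umbilic. Otherwise it would be a constant multiple of $g$, hence zero, and $f_j''+Kf_j=0$ along the radii would force $f_j=0$. Thus $Z$ has measure zero.

\subsection{A complete example with leaves of different types}\label{noncompact}
Let $\rho:\SS^{n-1}\to[-1,1]$ be a height function and $h$ the round metric. On $M=\{(t,x)\in\RR\times\SS^{n-1}\,|\,t<\rho(x)\}$ consider
$$
g=(\rho-t)^{-2}(dt^2+h)\,,\qquad\TTT=t\,g+(\rho-t)^{-1}dt^2\,.
$$
Locally this is a tube with $c=\kappa=1$. The function $\log(\rho-t)$ is proper and has bounded gradient, so $g$ is complete. The leaves are spheres for $t<-1$ and open discs for $-1\leq t<1$. Hence, in Theorem~\ref{closed} below, compactness cannot be replaced by completeness.

\section{Closed Manifolds}

When both eigenvalues are multiple, point (1) of Theorem~\ref{main} is already a global statement. The next result deals with the other case, for an arbitrary umbilic set.

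\begin{teo}\label{closed}
In the setting of Theorem~\ref{main}, assume that $M$ is closed and that the multiplicities are $1$ and $n-1$. Then exactly one of the following holds.
\begin{enumerate}
\item $Z=\emptyset$, the eigenvalue $\sigma$ is constant and no leaf is compact. The manifold is covered by a tube $\RR\times F$ with $\kappa=0$, and $V_\rho$ is parallel for the metric $\hat g=\mu^2\nu^\flat\otimes\nu^\flat+g|_{V_\sigma}$.
\item $Z=\emptyset$ and $M$ is the quotient of a tube $\RR\times F$ with closed fiber by $\ZZ$ or $D_\infty$, acting as in Lemma~\ref{compactleaves}.
\item $Z\neq\emptyset$ and each component of $\Omega$ is a tube with closed fiber, or the quotient of such a tube by an involution reversing $t$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\Omega_0$ be a component of $\Omega$, and $\Omega_1$ a component of its transverse orientation cover. The manifold $\Omega_1$ has finite volume, and its leaves are complete by Theorem~\ref{main}. It carries the closed form $\theta=|\mu|\nu^\flat$ and the vector field $\xi=\nu/|\mu|$, whose local flow preserves $\theta$. In particular, the union of the compact leaves is open.

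{\em A leaf of finite volume is compact.} Indeed, $\kappa$ is constant on the leaf and $M$ is compact. So the maps $E$ of Step~2 give a uniform lower bound for the volume of its intrinsic balls of a fixed small radius. A complete noncompact leaf contains infinitely many disjoint such balls.

Consequently, {\em some leaf is compact if $\Omega_1$ carries a nonconstant smooth function $\varphi$ which is constant on the leaves and has bounded gradient}. In fact, by the coarea formula, almost all level sets of $\varphi$ have finite $(n-1)$--dimensional measure.

\step{Case 1. Some leaf is compact.} Let $U$ be a component of the union of the compact leaves, and suppose that $U\neq\Omega_1$. Then $U$ is not compact, so it is a tube by Lemma~\ref{compactleaves}. Near a boundary point of $U$ we find an integral curve $\alpha:[0,\delta]\to\Omega_1$ of $\pm\xi$ with $\alpha([0,\delta))\subset U$ and $\alpha(\delta)\notin U$. Let $L_t$ be the leaf through $\alpha(t)$. These leaves are distinct for $t<\delta$, and
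$$
\Big|\frac{d}{dt}\Vol(L_t)\Big|\leq(n-1)\max_\alpha|\kappa|\int_{L_t}\frac1{|\mu|}\,,\qquad\int_0^\delta\!\int_{L_t}\frac1{|\mu|}\,dt\leq\Vol(\Omega_1)\,.
$$
Hence $\Vol(L_t)\leq A$ for some constant $A$ and all $t<\delta$. For $t$ close to $\delta$, the flow embeds any given compact domain of $L_\delta$ in $L_t$, with distortion tending to one. So $\Vol(L_\delta)\leq A$ and $L_\delta$ is compact. This gives $\alpha(\delta)\in U$, a contradiction.

Thus all the leaves in $\Omega_0$ are compact. Since $\Omega_0$ is compact only if it equals $M$, Lemma~\ref{compactleaves} describes it as in (2) or (3).

\step{Case 2. No leaf is compact.} As $|\nabla\sigma|\leq|\nabla\TTT|$ is bounded, $\sigma$ must be constant on $\Omega_1$, so $\kappa=0$. By~\eqref{tube2}, the metric $\hat g$ is locally of the form $dt^2+h$, and $\xi$ is $\hat g$--parallel. We transport the trajectories of $\xi$ along the leaves, in the spirit of Blumenthal and Hebda~\cite{bh}.

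Let $\alpha:[0,b]\to\Omega_1$ be an integral curve of $\xi$, and let $v(t)\in V_\sigma$ be $\hat g$--parallel along it. The leaves are complete and totally geodesic, so $\beta(t,s)=\exp^{\hat g}_{\alpha(t)}(sv(t))$ is defined for all $s$. Along the curves $s\mapsto\beta(t,s)$, both $\partial_t\beta$ and $\xi$ are Jacobi fields, with the same initial data. Hence $\beta(\cdot,1)$ is an integral curve of $\xi$, defined on $[0,b]$. Its initial point is an arbitrary point of the leaf through $\alpha(0)$.

It follows that the maximal forward existence time $\tau$ of the flow is constant on the leaves. So either $\tau\equiv+\infty$, or $\tau$ is a smooth function with $d\tau=-\theta$. The second possibility would produce a compact leaf, since $|\theta|=|\mu|$ is bounded. The same holds backward in time, so $\xi$ is complete.

For a leaf $L$, the flow now defines a local isometry from the complete product $\RR\times L$ to $(\Omega_1,\hat g)$. This map is a covering and $\hat g$ is complete. Since $\hat g\leq Cg$ for some constant $C$, the metric $g$ is complete on $\Omega_1$, hence on $\Omega_0$. Therefore $\Omega_0=M$ and (1) holds.
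\end{proof}

\begin{rem}
Every conformal diffeomorphism $f$ of a closed manifold $(F,h)$ occurs as a monodromy in case (2). Write $f^*h=e^{2w}h$. On $[0,1]\times F$ take $c=1$, $\kappa=\sin2\pi t$ and $u(0,\cdot)=0$. Since $\kappa$ changes sign, there is $N>0$, equal to $1$ near both ends, with $\int_0^1\kappa N\,dt=w$. Then $g$ and $\TTT$ glue smoothly under the identification $(1,x)\sim(0,f(x))$.
\end{rem}

In order to exclude exotic spheres, we need to control how a pole is attached to its tube.

\begin{lemma}\label{disc}
Let $p$ be a pole. Every leaf $L$ close enough to $p$ bounds a closed disc $D$ containing $p$, such that every conformal diffeomorphism $\SS^{n-1}\to L$ extends to a diffeomorphism from the closed unit ball onto $D$.
\end{lemma}

\begin{proof}
By Steps~4 and~5, the leaf $L$ is a radial graph over a small coordinate sphere, so it bounds a star--shaped disc $D$. The interior of $D$ is the component of $M\setminus L$ of small diameter, and so it consists of $p$ and of the slices between $L$ and $p$. The radial parametrization of $L$ extends to the ball. Since M\"obius transformations also extend to the ball, it is enough to find one conformal parametrization of $L$ isotopic to the radial one.

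For $n=3$ this follows from Smale's theorem that every diffeomorphism of $\SS^2$ is isotopic to an isometry~\cite{smale}. For $n\geq4$, we identify $L$ with $\SS^{n-1}$ radially. The rescaled induced metrics are locally conformally flat, and they converge smoothly to the round metric as $L\to p$. Their developing maps are conformal diffeomorphisms onto the round sphere. They are obtained by parallel transport of the flat normal Cartan connection, whose coefficients depend smoothly on the two--jet of the metric. Once normalized at a base point, they therefore converge to the identity in $C^1$. So they are eventually isotopic to the identity.
\end{proof}

\begin{teo}\label{topology}
For a closed connected manifold $M^n$, $n\geq3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ carries a metric and a Codazzi tensor with at most two distinct eigenvalues at each point, all of whose umbilic points are isolated or of finite order.
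\item[(b)] $M$ is diffeomorphic to $\SS^n$ or to $\RP^n$, or it carries a metric with a parallel distribution of rank $k$, for some $0<k<n$.
\end{enumerate}
More precisely, a tensor as in {\rm(a)} has at most two poles. If it has two, $M$ is diffeomorphic to $\SS^n$. If it has one, $M$ is diffeomorphic to $\RP^n$. If it has none, $M$ carries a metric with a parallel distribution of rank $\dim V_\rho$.
\end{teo}

\begin{proof}
Assume (b). The orthogonal projection on a parallel distribution is a Codazzi tensor without umbilic points. On the round sphere, let $z$ be a height function. The Codazzi tensor $\nabla^2z^2+z^2g=2\,dz\otimes dz-z^2g$ has exactly two umbilic points, and it descends to $\RP^n$. So (a) holds.

Assume (a). If both eigenvalues are multiple, we use the metric $\mu^2g$. In case (1) of Theorem~\ref{closed} we use $\hat g$. Otherwise all the leaves in $\Omega$ are compact. By points (4) and (5) of Theorem~\ref{main}, the set $Z$ consists of finitely many poles and finitely many closed hypersurfaces, and the foliation extends smoothly across the latter. Lemma~\ref{compactleaves} then applies to the complement $M'$ of the poles, and gives $M'=(I\times F)/\Gamma$.

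We will use twice that a fixed--point--free conformal involution of the round sphere is conjugate to the antipodal map. Indeed, it fixes a point of the hyperbolic ball, so it is conjugate to an orthogonal involution, which can only be $-\mathrm{Id}$.

Suppose that there are poles. Then $M'$ is not compact, its ends correspond to the poles, and $F$ is conformally round. If $\Gamma$ is trivial, there are two poles and $M$ is the union of a cylinder $[t_1,t_2]\times\SS^{n-1}$ and of two discs as in Lemma~\ref{disc}. The boundary parametrizations are conformal, so they extend to the discs and $M$ is diffeomorphic to $\SS^n$. If $\Gamma=\ZZ_2$, there is one pole, and we may assume that the involution is $(t,x)\mapsto(-t,-x)$. By Lemma~\ref{disc} again, $M$ is obtained by attaching a ball to $([-t_1,t_1]\times\SS^{n-1})/\pm$ in the standard way. Hence it is diffeomorphic to $\RP^n$.

Suppose that there are no poles, so that $M=(\RR\times F)/\Gamma$ with $\Gamma=\ZZ$ or $D_\infty$. If $F$ is not conformally a round sphere, its conformal group preserves a metric $h_0$ in the conformal class. This is the theorem of Lelong--Ferrand and Obata~\cite{ferrand,obata}, and for surfaces it follows from uniformization. Then $dt^2+h_0$ descends to $M$ and has a parallel line field.

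If $F$ is conformally round, $M$ is either the mapping torus of a M\"obius transformation, or the union of two copies of $([-1,1]\times\SS^{n-1})/\pm$ glued by a M\"obius transformation. Every such transformation is isotopic to an isometry. Replacing it with this isometry does not change the diffeomorphism type, and the product metrics then glue to a metric with a parallel line field.
\end{proof}

\begin{rem}
The condition on the umbilic points in (a) holds whenever $g$ and $\TTT$ are analytic and $\TTT$ is not a constant multiple of $g$. By Theorem~\ref{main}, it also holds whenever $Z$ contains no hypersurface. If $M$ is simply connected, de Rham's theorem shows that (b) means that $M$ is diffeomorphic to $\SS^n$ or to a product of two closed manifolds of positive dimension. For instance, no exotic sphere and no complex projective space of real dimension at least four carries such a tensor, for any metric.
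\end{rem}

\begin{rem}
The condition in (a) cannot be weakened to $Z$ having measure zero. By Example~\ref{packing}, every closed hyperbolic manifold satisfies the weaker condition. It does not satisfy (b): otherwise its universal cover would be a Riemannian product of two complete noncompact manifolds, which is not Gromov hyperbolic. Theorems~\ref{main} and~\ref{closed} still apply to such tensors, but we do not determine which closed manifolds carry one with nowhere dense umbilic set.
\end{rem}

\end{document}
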